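# Group Fairness in Peer Review: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** A reviewing assignment is in the core if no community of authors can all gain by leaving the conference and reviewing one another's submissions. The main theorem of Aziz, Micha and Shah states that, for order separable and consistent preferences, their algorithm CoBRA finds such an assignment in $O(n^3)$ time. We give a short proof that a core assignment exists and can be found in $O(n^2)$ time, under the same hypotheses and the same convention that reviewer capacity is constant. The proof uses one invariant and one counting argument. It replaces the second stage of CoBRA, and we show by example that the original stage can return an assignment outside the core.

## 1 Introduction

A large conference draws authors and reviewers from many communities. If one of them could obtain better reviewers from its own members, it has a reason to leave. Aziz, Micha and Shah [1] formalized this concern using the *core*, and proposed an algorithm, CoBRA, for computing an assignment that gives no community such a reason.

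CoBRA first lets authors trade reviews along cycles. Trading can stall with some submissions short of reviewers, so a second stage, Filling-Gaps, repairs the partial assignment. The repair accounts for most of the proof in [1]. It involves a second graph, a second round of cycle elimination, an induction along a topological order, and a separate case in the proof of stability. We show that all of this can be avoided.

### 1.1 Our Contribution

Suppose that each submission needs $k$ reviewers. A deviating community then has at least $k+1$ members, so its first member to finish trading is not among the last $k$ agents to finish. Hence the preferences of those $k$ agents can be ignored. We erase the reviews of their submissions and deal them out afresh.

In Section 3, we turn this observation into a self-contained proof of the main result of [1]. We keep all of its generality: multiple submissions per author, any number of reviewers per submission, and every order separable and consistent preference extension. With $n$ agents and reviewer capacity $k_a$, the running time is $O(k_a n^2)$. The $O(n^3)$ bound in [1] treats $k_a$ as a constant.

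Our algorithm differs from CoBRA, and in Section 4 we explain why. The first stage of CoBRA can be kept unchanged, and our proof covers it. However, some executions of that stage leave a partial assignment from which *every* execution of Filling-Gaps ends outside the core. Thus Theorem 1 of [1], read as a claim about all executions of the printed algorithm, is false. We prove it with Filling-Gaps replaced.

### 1.2 Related Work

The model and the result are due to Aziz, Micha and Shah [1], and we know of no other proof. From their work we take the dummy submissions, the trading of reviews along cycles, the special role of the last $k+1$ agents, and the use of reviewer exchanges to finish an assignment.

Top trading cycles, and the argument that considers the first member of a coalition to leave the market, go back to Gale, as reported by Shapley and Scarf [2]. Biró, Klijn and Pápai [3] study trading cycles with multi-unit endowments. Our last step moves reviewers from overfull to underfull submissions. This is a standard device for $0/1$ matrices, used for example in Krause's proof of the Gale–Ryser theorem [4]. The new ingredients are the erasure, the replacement step that prepares for dealing, and the invariant that they preserve. Our proofs use no result from these papers.

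## 2 Model

We use the model of [1]. Each agent $i\in N=\{1,\dots,n\}$ is the sole author of a set $P_i$ of submissions and is also a reviewer. We write $k\ge 1$ for the number of reviewers required per submission ($k_p$ in [1]), and $m=\max_i|P_i|\ge1$ ($m^*$ in [1]). As in [1], the reviewer capacity satisfies $km\le k_a$. We also assume $n>k$, since otherwise no submission can be reviewed.

**Assignment.** An assignment $R$ gives each submission $p$ a set $R_p$ of reviewers that excludes its author. The *load* of an agent is the number of submissions she reviews. The assignment is *valid* if $|R_p|=k$ for every $p$ and every load is at most $k_a$. A *restricted assignment* consists of a nonempty coalition $N'\subseteq N$, subsets $P'_i\subseteq P_i$ for $i\in N'$, and a valid assignment $\widehat R$ of these submissions to reviewers in $N'$.

**Preferences.** For each submission $p$, its author has a strict ranking $\sigma_p$ of the other agents. These rankings are the only preference information given to the algorithm. The author also has a preference $\succcurlyeq_p$ over sets of reviewers for $p$, and each agent $i$ has a preference $\succcurlyeq_i$ over assignments.

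**Definition 1 (Order Separability).** If $S\ne T$, $|S|=|T|$, and $\sigma_p$ ranks every agent of $S\setminus T$ above every agent of $T\setminus S$, then $S\succ_p T$.

**Definition 2 (Consistency).** Let $R$ be valid, let $\widehat R$ be a restricted assignment, and let $i\in N'$. If $R_p\succcurlyeq_p\widehat R_p$ for every $p\in P'_i$, then $R\succcurlyeq_i\widehat R$.

**Core.** A coalition can deviate only if all of its members gain.

**Definition 3 (Core).** A valid assignment $R$ is in the core if there is no restricted assignment $\widehat R$ with $\widehat R\succ_i R$ for every $i\in N'$.

## 3 Trade-and-Deal: An Algorithm for Computing an Assignment in the Core

In this section, we present the algorithm and prove that its output is in the core.

**Techniques and key challenges.** Trading takes care of the first $n-k$ agents to finish. We then want to deal out the submissions of the last $k$ agents so that every load reaches $km$. The one obstacle is that each of these $k$ agents can review only $(k-1)m$ of those submissions. We therefore first make sure that she reviews $m$ others, if necessary by giving her submissions of agent $n-k$. This is safe because the only coalition in which agent $n-k$ finishes first would give her exactly these $k$ reviewers.

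### 3.1 Description of Trade-and-Deal

Add dummy submissions, with arbitrary rankings, so that every agent has exactly $m$ submissions. Start with no reviews. Call an agent *active* if one of her submissions has fewer than $k$ reviewers. All choices left open below are arbitrary.

> **Step 1 (Trade).** While more than $k$ agents are active, perform the following round. Each active agent picks one of her submissions with fewer than $k$ reviewers, and points to the highest-ranked other active agent who does not yet review it. Choose a directed cycle. Each agent on it assigns her picked submission to the agent she points to.
>
> Afterwards, renumber the agents in the order in which they became inactive, breaking ties arbitrarily and placing those still active last. Let $v=n-k$ and $U=\{v+1,\dots,n\}$. Let $Q$ be the set of the $km$ submissions written by $U$. Erase all reviews of submissions in $Q$.
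>
> **Step 2 (Replace).** For each $u\in U$ and each submission $p$ of $v$, in turn: if $u$ has load below $m$ and does not review $p$, let her replace a reviewer of $p$ who is outside $U$.
>
> **Step 3 (Deal).** Give each agent with load below $km$ submissions from $Q$, other than her own, until her load is $km$. Then, while some $p\in Q$ has fewer than $k$ reviewers, take $q\in Q$ with more than $k$ reviewers, and move from $q$ to $p$ a reviewer who neither wrote nor reviews $p$. Finally, drop surplus reviewers so that every submission has exactly $k$.

Return the resulting assignment without the dummy submissions.

### 3.2 Execution on a Toy Example

Let $n=4$ and $k=k_a=2$. Each agent $i$ has one submission $p_i$ and prefers reviewers with smaller indices.

Step 1 executes the cycles $(1,2)$, $(1,3)$ and $(2,3)$, so that agent 4 is left out. We may keep the numbering, which gives $v=2$ and $U=\{3,4\}$. After the erasure, $R_{p_1}=\{2,3\}$ and $R_{p_2}=\{1,3\}$. In Step 2, agent 4 replaces agent 1 on $p_2$.

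In Step 3, agent 1 takes $p_3$ and $p_4$, and agent 4 takes $p_3$. Suppose that agent 2 also takes $p_3$. She is then moved to $p_4$, and the final reviewer sets are $\{2,3\}$, $\{3,4\}$, $\{1,4\}$ and $\{1,2\}$.

### 3.3 Main Result

**Theorem 1.** *For all order separable and consistent preferences, Trade-and-Deal returns an assignment in the core. It runs in $O(k_a n^2)$ time.*

The proof rests on the following invariant. Call a submission $p$ of agent $i$ *protected* if $|R_p|=k$ and, for every set $B\subseteq\{i+1,\dots,n\}$ of size $k$,

$$\sigma_p \text{ ranks every agent of } R_p\setminus B \text{ above every agent of } B\setminus R_p .$$

**Lemma 1.** *Step 1 can be carried out. At its end, all loads are at most $k_a$ and every submission outside $Q$ is protected.*

*Proof.* In each round, an active agent has at least $k$ other active agents to choose from, and fewer than $k$ of them review her picked submission. So every active agent points to another, and there is a cycle. Each agent on the cycle gains one review and takes on one submission. She is inactive once she has gained $km$ reviews. Hence the loop ends, and no load exceeds $km\le k_a$.

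At most $k$ agents remain active, so each submission $p$ of an agent $i\le v$ has exactly $k$ reviewers. Take $r\in R_p$ and $j>i$ with $j\notin R_p$. When $i$ pointed to $r$ for $p$, agent $i$ was active, and hence so was $j$. Since $j$ did not review $p$, agent $i$ could have pointed to $j$. Thus $\sigma_p$ ranks $r$ above $j$, and $p$ is protected. ∎

**Lemma 2.** *Suppose that all loads are at most $k_a$, every submission outside $Q$ is protected, and no submission in $Q$ has a reviewer. Then Steps 2 and 3 can be carried out. They produce a valid assignment in which every submission outside $Q$ is protected.*

*Proof.* Consider Step 2. If $u$ does not review $p$, then one of the $k$ reviewers of $p$ lies outside $U$, because $|U|=k$. So the replacement is possible. For a submission of $v$, the only set $B$ in the definition of protection is $U$. A replacement shrinks both $R_p\setminus U$ and $U\setminus R_p$, so $p$ stays protected.

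Step 2 raises no load above $m$ and removes no reviewer in $U$. It leaves each $u\in U$ with load at least $m$, since otherwise she would have been placed on all $m$ submissions of $v$.

Step 3 changes only the reviews of $Q$. An agent outside $U$ needs at most $km$ further submissions, and she may take any of the $km$ in $Q$. An agent in $U$ needs at most $(k-1)m$, which is the number of submissions in $Q$ that she did not write. So the dealing is possible, and it leaves every load between $km$ and $k_a$.

There are now at least $nkm$ reviews on $nm$ submissions, and each submission outside $Q$ has exactly $k$. Hence, if some $p\in Q$ has fewer than $k$ reviewers, some $q\in Q$ has more than $k$. At least two reviewers of $q$ do not review $p$, and at most one of them wrote $p$, so a move is possible. The move preserves all loads, adds a reviewer to $p$, and leaves $q$ with at least $k$. After at most $k|Q|$ moves, every submission has at least $k$ reviewers. Dropping the surplus gives a valid assignment. ∎

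*Proof of Theorem 1.* By Lemmas 1 and 2, the output $R$ is valid. Let $\widehat R$ be a restricted assignment for a coalition $N'$, and let $i$ be the smallest member of $N'$ in the numbering of Step 1.

For any $p\in P'_i$, the set $\widehat R_p$ consists of $k$ agents greater than $i$. Therefore $i\le v$, and $p$ is protected. Taking $B=\widehat R_p$, we find that either $R_p=\widehat R_p$ or, by order separability, $R_p\succ_p\widehat R_p$. Consistency gives $R\succcurlyeq_i\widehat R$. Thus $R$ is in the core.

For the running time, store $R$ as a $0/1$ matrix together with its row and column sums. In Step 1, an agent who becomes ineligible for a submission stays ineligible. So each of the $nm$ rankings is scanned only once, at a total cost of $O(mn^2)$. There are at most $nkm$ rounds, each taking $O(n)$ further time. Step 2 has $km$ iterations of cost $O(n)$. In Step 3, dealing and dropping cost $O(nkm)$. If we keep lists of the overfull and underfull submissions, each of the at most $k^2m$ moves costs $O(n)$. Since $k<n$ and $km\le k_a$, the total is $O(k_an^2)$. ∎

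## 4 Comparison with CoBRA

In this section, we show that the first stage of CoBRA can be kept, but the second cannot be kept as printed. Nothing here is needed for Theorem 1.

**The first stage.** This stage, called PRA-TTC in [1], differs from the loop of Step 1 in three ways:

- An active agent points to her highest-ranked non-reviewer among all other agents with load below $k_a$, whether active or not.
- An inactive agent points to an arbitrary active agent, and this edge assigns nothing.
- The rounds continue until there is no cycle.

**Proposition 1.** *Theorem 1 remains true if the loop of Step 1 is replaced by any execution of PRA-TTC.*

*Proof.* No load ever exceeds $k_a$. An active agent takes on a submission only in a round in which she gains a review. Her load is therefore below $km\le k_a$, so she can be pointed to. Hence, while more than $k$ agents are active, every agent has an outgoing edge and there is a cycle. Every cycle contains an active agent and adds a review, so the loop ends within $nkm$ rounds, with at most $k$ agents active.

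The second paragraph of the proof of Lemma 1 now applies unchanged, and so do Lemma 2 and the proof of Theorem 1. For the time bound, note that ineligibility is again permanent, because loads only grow during the loop. ∎

**The second stage.** We need to describe Filling-Gaps only when PRA-TTC leaves a single active agent $c$. Let $L$ be the last $k$ agents to become inactive. While a submission $p$ of $c$ has fewer than $k$ reviewers, Filling-Gaps chooses a submission $q$ of an agent in $L$ that $c$ does not review, and a reviewer $r$ of $q$ who does not review $p$. It moves $r$ from $q$ to $p$ and adds $c$ to $q$.

**Proposition 2.** *There is an instance with additive preferences, and an execution of PRA-TTC on it, after which every execution of Filling-Gaps returns an assignment outside the core.*

*Proof.* Let $k=2$ and $k_a=6$. There are six agents $a,b,c,x,y,z$. Agent $a$ has submissions $a_1,a_2,a_3$, and likewise for the others. The rankings begin as follows and continue arbitrarily.

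| Author | Submission 1 | Submission 2 | Submission 3 |
|---|---|---|---|
| $a$ | $b,x$ | $y,z$ | $c,b$ |
| $b$ | $a,x$ | $c,x$ | $c,a$ |
| $c$ | $x,a,b,y,z$ | $x,a,b,y,z$ | $x,a,b,y,z$ |
| $x$ | $a,y$ | $b,z$ | $z,y$ |
| $y$ | $z,a$ | $z,b$ | $z,b$ |
| $z$ | $y,a$ | $y,a$ | $y,b$ |

The values of the reviewers, in rank order, are $(20,4,3,2,1)$ for $a_1$ and $b_1$, $(12,11,10,2,1)$ for the submissions of $c$, and $(5,4,3,2,1)$ for the rest. An author's utility is the sum of the values of her reviewers over her submissions. Such preferences are order separable and consistent.

We write a cycle as the list of picked submissions, each of which is assigned to the author of the next, cyclically. Execute, in order,

$$\begin{gathered}
(a_1,b_1),\ (a_1,x_1),\ (b_1,x_2),\ (y_1,z_1),\ (y_2,z_2),\ (y_3,z_3),\ (a_2,y_1),\ (a_2,z_1),\\
(a_3,c_1,x_2,z_2),\ (b_2,c_2,x_1,y_2),\ (b_3,c_3,x_3,z_3),\ (b_2,x_3,y_3),\ (a_3,b_3).
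\end{gathered}$$

Every submission receives reviewers in the order of its ranking, and no load exceeds 6, so these are legal rounds of PRA-TTC. Each submission of $c$ ends with the single reviewer $x$, and every other submission ends with its top two. All agents except $c$ have load 6, so $c$ has no outgoing edge and PRA-TTC stops. Only $a$ and $b$ become inactive in the last round, so $L=\{a,b\}$.

Filling-Gaps must make three exchanges. The only submissions of $a$ and $b$ that $c$ does not review are $a_1$, $a_2$ and $b_1$, so each is used once. Agent $x$ cannot be moved, as she already reviews every submission of $c$. Hence the moved reviewers are $b$ from $a_1$, $a$ from $b_1$, and $y$ or $z$ from $a_2$. In particular, $R_{a_1}=R_{b_1}=\{x,c\}$.

Now let $a,b,c$ deviate, with each of their submissions reviewed by the other two. Their loads are 6.

- Agent $a$ gains 16 on $a_1$, loses at most 4 on $a_2$, and keeps the reviewers of $a_3$.
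- Agent $b$ gains 16 on $b_1$, loses at most 4 on $b_2$, and keeps the reviewers of $b_3$.
- The utility of $c$ rises from at most $3\cdot12+11+10+2=59$ to $3\cdot(11+10)=63$.

All three are strictly better off. ∎

The step that fails in [1] is in Case II of the proof of Theorem 1. It infers that a coalition member who does not review a submission in the final assignment was passed over during trading. She may instead have been chosen and later removed, as $b$ is from $a_1$ above. Our Step 2 avoids this because it removes only reviewers outside $U$.

## 5 Discussion

The proof uses the rankings only during trading, and the rest is counting. It never uses the capacity constraint of a deviating coalition, so the output is stable even against communities whose members accept unlimited reviewing loads.

The limitations of the model in [1] remain: each submission has a single author, and no author submits more than $\lfloor k_a/k\rfloor$ papers. We also make no claim about welfare. Step 3 ignores the preferences of the last $k$ authors, but any valid reassignment of $Q$ that keeps the other reviews fixed is again in the core. One may therefore choose among these reassignments to maximize total similarity. How much welfare can be recovered in this way is a natural question for further work.
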